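\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\Fn}{Fn}
\newcommand{\cprec}{\lessdot}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\Hyp}{\mathrm{Hyp}^-(\kappa,\lambda)}
\newcommand{\MA}{\mathrm{MA}_{<\kappa}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}

\begin{document}

\title[Pseudo P-points: a short proof]
{A short proof of the Dow--Shelah theorem on pseudo P-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
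We give a short proof, without diamond, that ccc forcing can make
$\mathfrak s$ much larger than the pseudo-intersection numbers of all
free ultrafilters, with $\mathfrak b$ either large or small.
\end{abstract}

\maketitle

Our standing assumption, called $\Hyp$, is as follows. The cardinals
$\kappa<\lambda$ are regular and uncountable,
$\lambda^{<\kappa}=\lambda$, and $E\subset\lambda$ is a stationary set
of ordinals of cofinality $\kappa$. Each limit $\alpha<\lambda$ is
assigned a club $C_\alpha\subset\alpha$, and for every $\beta$ in the
set $\acc(C_\alpha)$ of limit points of $C_\alpha$ below $\alpha$,
\begin{enumerate}
\item $C_\beta=C_\alpha\cap\beta$,
\item $\beta\notin E$.
\end{enumerate}
This follows from the hypothesis Hyp$(\kappa,\lambda)$ of \cite{DS},
which also asks for $\kappa>\aleph_1$, $\lambda^{<\lambda}=\lambda$ and
$\diamondsuit(E)$.

A pseudo-intersection of a family of subsets of $\omega$ is an infinite
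set almost contained in each of them. For a free ultrafilter $\cU$ on
$\omega$, $\pi p(\cU)$ is the least size of a subfamily of $\cU$ that
lacks one. The splitting number $\mathfrak s$ is the least size of a
family such that every infinite subset of $\omega$ is divided into two
infinite parts by some member, and $\mathfrak b$ is the least size of a
mod finite unbounded subset of $\omega^\omega$. We write $\MA$ for
Martin's Axiom for fewer than $\kappa$ dense sets, which is called
$MA(\kappa)$ in \cite{DS}. As usual, it need only be checked for posets
of size less than $\kappa$.

Always $\pi p(\cU)\leq\mathfrak s$, and Brendle and Shelah \cite{BrS}
proved that the inequality can be strict for all $\cU$ at once. Dow and
Shelah \cite{DS} made the gap arbitrarily wide. From
Hyp$(\kappa,\lambda)$ they obtained two ccc posets forcing $\MA$,
$\mathfrak s=\mathfrak c=\lambda$ and $\pi p(\cU)\leq\kappa$ for all
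$\cU$, one with $\mathfrak b=\lambda$ and one with
$\mathfrak b=\kappa$. We prove both results from $\Hyp$, as Theorems
\ref{first} and \ref{second}.

The underlying plan is that of \cite{DS}. The square sequence is used
to write each intermediate model as a union of $\kappa$ layers, the
layers are diagonalized at points of $E$, and sets taken from almost
disjoint Cohen families are kept large over the layers. There are three
simplifications. First, the layers and the sets to be preserved are
specified in advance, and a closure argument shows that these sets
handle every ultrafilter. Thus no ultrafilter is guessed and no ordering
of approximations is needed. Second, preservation by Laver forcing is
proved for arbitrary ultrafilters by pruning a single tree, so Ramsey
ultrafilters are not needed. Third, logarithmic measures and their ccc
subposets are replaced by ordinary Mathias forcing, to which we adapt a
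compactness argument of Blass and Shelah \cite{BlS}. No result of
\cite{DS} is assumed.

\section{preliminaries}

Stronger conditions are smaller, and each poset has a largest element.
We write $P\cprec P'$ if $P$ is a complete suborder of $P'$. The letters
$M\subset N$ denote generic extensions of $V$, the second a generic
extension of the first. For posets $Q\in M$ and $Q'\in N$, $Q<_MQ'$
means that $Q$ is a suborder of $Q'$ whose maximal antichains lying in
$M$ are maximal antichains of $Q'$. In that case $g\cap Q$ is generic
over $M$ whenever $g\subset Q'$ is generic over $N$.

We use the following standard fact about finite support iterations; see
\cite{BlS} and \cite[Lemmas 10 and 13]{BF}.

\begin{proposition}\label{complete}
Let $\langle P_\xi,\dot Q_\xi\rangle$ and
$\langle P'_\xi,\dot Q'_\xi\rangle$ be finite support iterations of
length $\gamma$. Suppose that, for all $\xi<\gamma$,
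$P_\xi\cprec P'_\xi$ and $P'_\xi$ forces
$\dot Q_\xi<_{V^{P_\xi}}\dot Q'_\xi$. Then $P_\gamma\cprec P'_\gamma$.
\end{proposition}

The next notions correspond, by taking complements, to the thin and very
thin families of \cite{DS}.

\begin{definition}
A family $\cH$ of finite subsets of $\omega$ is \emph{escaping} if for
every $n$ it has a member $H$ with $H\cap n=\emptyset$. A set
$c\subset\omega$ is \emph{very thick} over $M$ if it includes a member
of every escaping $\cH\in M$. It is \emph{thick} over $M$ if this holds
for those escaping $\cH\in M$ whose members have bounded size. A family
of sets is (very) thick if each of its members is.
\end{definition}

A set that is thick over $M$ has infinite intersection with every
infinite $b\subset\omega$ in $M$: consider the singletons from
$b\setminus n$. To verify thickness over a generic extension, it is
enough to consider names $\dot\cH$ that all conditions force to be
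escaping, with a fixed bound on the sizes of the members. All names for
escaping families will be taken to be of this kind. From here to the end
of Section 2, ``thick'' may be replaced throughout by ``very thick'';
one simply ignores the bounds.

\begin{lemma}\label{easy}
Let $c\in N$ be thick over $M$.
\begin{enumerate}
\item If $Q\in M$ and $g$ is $Q$-generic over $N$, then $c$ is thick
over $M[g]$.
\item If $r\in\omega^\omega$ is Cohen over $N$ and
$e\in\omega^\omega\cap N$, then $\{n\in c:r(n)=e(n)\}$ is thick over
$M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $q\in Q$ and a name $\dot\cH\in M$, the family of all $H$ that
some extension of $q$ forces into $\dot\cH$ is in $M$, is escaping, and
obeys the same bound. So some extension of $q$ forces a subset of $c$
into $\dot\cH$.

(2) Given an escaping $\cH\in M$ with bounded sizes and a Cohen
condition $p$, the members of $\cH$ that miss $\dom(p)$ still form an
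escaping family. Take such a member $H\subset c$ and extend $p$ by
$e\res H$.
\end{proof}

\begin{lemma}\label{limit}
In Proposition \ref{complete}, let $\gamma$ be a limit and let $\dot c$
be a $P'_\xi$-name for some $\xi<\gamma$. If $P'_\eta$ forces that
$\dot c$ is thick over $V^{P_\eta}$ for cofinally many $\eta<\gamma$,
then $P'_\gamma$ forces that $\dot c$ is thick over $V^{P_\gamma}$.
\end{lemma}

\begin{proof}
Let $\dot\cH$ be a $P_\gamma$-name for an escaping family and let
$p\in P'_\gamma$. Take one of the given $\eta\geq\xi$ with
$p\in P'_\eta$, and a generic $G'\subset P'_\eta$ containing $p$. Put
$G=G'\cap P_\eta$. The family
\[
\{H:(\exists q\in P_\gamma)\ q\res\eta\in G\text{ and }
q\Vdash H\in\dot\cH\}
\]
is in $V[G]$, is escaping by genericity, and obeys the bound of
$\dot\cH$. So it has a member $H\subset c$, witnessed by some $q$.
Choose $p'\in G'$ below $p$ and $q\res\eta$ that forces
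$H\subset\dot c$. Then $p'\cup q\res[\eta,\gamma)$ extends $p$ and
forces both $H\in\dot\cH$ and $H\subset\dot c$.
\end{proof}

\section{The trees and the iteration}

Adding $\lambda$ Cohen reals is ccc and preserves $\Hyp$. We may
therefore assume, for the rest of the paper, that $\mathfrak c=\lambda$
in $V$. By coding the initial segments of distinct reals, fix functions
$e_\delta\in\omega^\omega$ $(\delta<\lambda)$ any two of which agree
only finitely often.

We first write the ordering of $\lambda$ as an increasing union of
$\kappa$ tree orderings. Such systems, in the form of subadditive
colorings or indexed squares, are well-known consequences of square
\cite{T,LL}. Clause (4) is the combinatorial content of the diagonal
step in \cite{DS}.

\begin{lemma}\label{trees}
There are sets $I(\alpha,i)$, for $\alpha<\lambda$ and $i<\kappa$, such
that
\begin{enumerate}
\item $I(\alpha,i)$ increases with $i$, and
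$\bigcup_{i<\kappa}I(\alpha,i)=\alpha$,
\item if $\beta\in I(\alpha,i)$, then
$I(\beta,i)=I(\alpha,i)\cap\beta$,
\item $\alpha\in I(\alpha+1,0)$,
\item if $\delta\in E$, then $I(\delta,i)$ has a largest element
$\delta_i$, and $\delta_i$ is a limit ordinal.
\end{enumerate}
\end{lemma}

We write $\beta<_i\alpha$ for $\beta\in I(\alpha,i)$, and
$\beta\leq_i\alpha$ if equality is allowed.

\begin{proof}
We use recursion on $\alpha$, arranging also that
$\acc(C_\alpha)\subset I(\alpha,0)$ for limit $\alpha\notin E$. At step
$\alpha>0$ we choose $<_i$-chains $L_i\subset\alpha$, increasing with
$i$, whose union is cofinal in $\alpha$, and put
\[
I(\alpha,i)=\{\beta:(\exists\gamma\in L_i)\ \beta\leq_i\gamma\}.
\]
Then (1) and (2) follow from the inductive hypothesis, since any two
members of $I(\alpha,i)$ lie $\leq_i$-below a single member of $L_i$.

If $\alpha=\beta+1$, let $L_i=\{\beta\}$. Suppose that $\alpha$ is a
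limit and let $A=\acc(C_\alpha)$. This is a $<_0$-chain, because for
$\beta<\gamma$ in $A$ we have $\gamma\notin E$ and
$\beta\in\acc(C_\gamma)$. If $\alpha\in E$, take an increasing sequence
$\langle\alpha_j:j<\kappa\rangle$ from $A$ that is cofinal in $\alpha$,
and let $L_i=\{\alpha_j:j\leq i\}$. If $\alpha\notin E$ and $A$ is
cofinal in $\alpha$, let $L_i=A$. In the remaining case
$B=C_\alpha\setminus\sup A$ has order type $\omega$, and it begins with
$\max A$ if $A\neq\emptyset$. As $B$ is countable, $A\cup B$ is a
$<_j$-chain for some $j<\kappa$. Let $L_i=A$ for $i<j$ and
$L_i=A\cup B$ for $i\geq j$.
\end{proof}

Fix these sets and put $I(\alpha,\kappa)=\alpha$. Below,
$V_{\alpha,i}$ is the extension by $P_{\alpha,i}$, and we abbreviate
$P_{\alpha,\kappa}$ and $V_{\alpha,\kappa}$ to $P_\alpha$ and
$V_\alpha$.

\begin{definition}\label{iteration}
A \emph{layered iteration} of length $\gamma\leq\lambda$ consists of
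posets $P_{\alpha,i}$ and $P_{\alpha,i}$-names $\dot Q_{\alpha,i}$, for
$\alpha<\gamma$ and $i\leq\kappa$, such that:
\begin{enumerate}
\item $P_{\alpha,i}$ is the finite support iteration of
$\langle\dot Q_{\beta,i}:\beta\in I(\alpha,i)\rangle$.
\item For $i<j\leq\kappa$, $P_{\alpha,i}\cprec P_{\alpha,j}$ and
$P_{\alpha,j}$ forces
$\dot Q_{\alpha,i}<_{V_{\alpha,i}}\dot Q_{\alpha,j}$.
\item If $\alpha$ is $0$ or a limit, then $\dot Q_{\alpha,i}$ is
$\Fn(i\times\omega,\omega)$, adding Cohen reals
$r_{\alpha,k}\in\omega^\omega$ for $k<i$.
\item If $\alpha$ is odd, there are $i_0<\kappa$ and a
$P_{\alpha,i_0}$-name $\dot Q$, forced by $P_\alpha$ to be a ccc poset
on an ordinal below $\kappa$, such that $\dot Q_{\alpha,i}$ is trivial
for $i<i_0$ and is $\dot Q$ for $i\geq i_0$.
\item If $\alpha$ is an even successor, $P_\alpha$ forces that
$\dot Q_{\alpha,\kappa}=\bigcup_{i<\kappa}\dot Q_{\alpha,i}$, and that
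this is a $\sigma$-centered poset of reals which adds an infinite subset
of $\omega$ not split by any set in $V_\alpha$.
\end{enumerate}
\end{definition}

Clause (1) makes sense because, by Lemma \ref{trees}(2), the part of the
iteration before $\beta\in I(\alpha,i)$ is $P_{\beta,i}$. When
$\gamma<\lambda$ it also defines the posets $P_{\gamma,i}$. Each
condition of an iterand is a real (up to coding) or a member of $V$. As
coordinates we use only the usual canonical names for such objects, made
from countably many antichains.

\begin{lemma}\label{union}
For a layered iteration of length $\alpha<\lambda$, we have
$P_{\alpha,i}\cprec P_{\alpha,j}$ whenever $i<j\leq\kappa$. The poset
$P_\alpha$ is ccc, has size at most $\lambda$, and equals
$\bigcup_{i<\kappa}P_{\alpha,i}$. Hence each canonical $P_\alpha$-name
for a real, or for a bounded subset of $\kappa$, is a
$P_{\alpha,i}$-name for all large $i<\kappa$.
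\end{lemma}

\begin{proof}
View $P_{\alpha,i}$ as an iteration along $I(\alpha,j)$ that is trivial
off $I(\alpha,i)$, and apply Proposition \ref{complete}. The poset
$P_\alpha$ is a finite support iteration of ccc posets, and its size is
bounded using $\lambda^{\aleph_0}=\lambda$.

We prove the equality by induction. Let $p\in P_\alpha$ and
$\beta\in\dom(p)$. The name $p(\beta)$ involves only countably many
conditions. So, for all large $i<\kappa$, it is a $P_{\beta,i}$-name and
$\beta<_i\alpha$. Since $P_\beta$ is ccc and $\dot Q_{\beta,\kappa}$ is
forced to be the increasing union of the $\dot Q_{\beta,i}$, the name
$p(\beta)$ is also forced into $\dot Q_{\beta,i}$ for all large $i$. As
$\dom(p)$ is finite, $p\in P_{\alpha,i}$ for some $i<\kappa$. The names
in the last assertion involve fewer than $\kappa$ conditions, so that
assertion follows from the regularity of $\kappa$.
\end{proof}

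Odd stages will always be chosen by the usual bookkeeping, which is
possible since $\lambda^{<\kappa}=\lambda$. That is, each canonical
$P_\beta$-name $(\beta<\lambda)$ for a poset on an ordinal below
$\kappa$ is considered at cofinally many odd $\alpha>\beta$. There
$\dot Q$ names this poset if it is ccc in $V_\alpha$, and the trivial
poset otherwise. Lemma \ref{union} provides $i_0$.

\begin{definition}
For $\delta\in E$ and $i<\kappa$, let
\[
c_{\delta,i}=\{n:r_{\delta_i,i}(n)=e_\delta(n)\}.
\]
Let $\Gamma_{\alpha,i}$ consist of $\omega$ and all finite intersections
of sets $c_{\delta,i}$ with $\delta\in E$ and $\delta\leq_i\alpha$.
Stage $\alpha$ \emph{preserves thickness} if, for every $i<\kappa$,
$P_{\alpha+1}$ forces that $\Gamma_{\alpha,i}$ is thick over
$V_{\alpha+1,i}$.
\end{definition}

The family $\Gamma_{\alpha,i}$ belongs to $V_{\alpha,i+1}$, because all
the ordinals $\delta_i$ involved lie in $I(\alpha,i+1)$. In particular
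it depends only on the stages before $\alpha$.

\begin{lemma}\label{continue}
Suppose that all stages of a layered iteration of length
$\alpha<\lambda$ preserve thickness. Then
\begin{enumerate}
\item for each $i<\kappa$, $P_\alpha$ forces that $\Gamma_{\alpha,i}$ is
thick over $V_{\alpha,i}$,
\item if $\alpha$ is not an even successor, adding stage $\alpha$ as in
Definition \ref{iteration}(3) or (4) gives a layered iteration whose new
stage preserves thickness.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $I(\alpha,i)$ is empty, then $\alpha\notin E$ and
$\Gamma_{\alpha,i}=\{\omega\}$.

Suppose that $I(\alpha,i)$ has a largest element $\beta$. Then
$V_{\alpha,i}=V_{\beta+1,i}$, and $\Gamma_{\beta,i}$ is thick over this
model. If $\alpha\notin E$, then $\Gamma_{\alpha,i}=\Gamma_{\beta,i}$.
If $\alpha\in E$, then $\beta=\alpha_i$, and the additional members of
$\Gamma_{\alpha,i}$ have the form
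$\{n\in c:r_{\beta,i}(n)=e_\alpha(n)\}$ with $c\in\Gamma_{\beta,i}$.
They are thick by Lemma \ref{easy}(2), applied with $M=V_{\beta+1,i}$
and $N=V_\beta[\langle r_{\beta,k}:k<i\rangle]$.

Otherwise $\gamma=\sup I(\alpha,i)$ is a limit that is not attained, and
$\alpha\notin E$. Each $c\in\Gamma_{\alpha,i}$ belongs to
$\Gamma_{\beta,i}$, and so is thick over $V_{\beta,i}$, for all large
$\beta\in I(\alpha,i)$. Apply Lemma \ref{limit} to $P_{\alpha,i}$ and
$P_\gamma$, viewing the former as an iteration of length $\gamma$ that
is trivial off $I(\alpha,i)$.

(2) Definition \ref{iteration}(2) is clear for these iterands, given
Lemma \ref{union}. In both cases $V_{\alpha+1,i}$ is obtained from
$V_{\alpha,i}$ by adjoining a filter on $Q_{\alpha,i}\in V_{\alpha,i}$
that is generic over all of $V_\alpha$. Now use (1) and Lemma
\ref{easy}(1).
\end{proof}

Thus only the even successor stages remain to be chosen. The next lemma
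shows that any choice preserving thickness will do.

\begin{lemma}\label{final}
Suppose that all stages of a layered iteration of length $\lambda$
preserve thickness. Then $P=\bigcup_{\alpha<\lambda}P_\alpha$ is ccc and
forces the following:
\begin{enumerate}
\item $\MA$ and $\mathfrak s=\mathfrak c=\lambda$,
\item for every $\delta\in E$ and every real $x$, there are
$\alpha<\lambda$ and $i<\kappa$ such that $x\in V_{\alpha,i}$ and
$c_{\delta,i}$ is thick over $V_{\alpha,i}$,
\item $\pi p(\cU)\leq\kappa$ for every free ultrafilter $\cU$ on
$\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
$P$ is a ccc finite support iteration of size $\lambda$, so it forces
$\mathfrak c\leq\lambda$ and keeps $E$ stationary. Work in the
extension. Any family of fewer than $\lambda$ reals, or bounded subsets
of $\kappa$, lies in some $V_\alpha$. So the even successor stages give
$\mathfrak s\geq\lambda$. The odd stages give $\MA$, since a ccc poset
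is ccc in each $V_\alpha$ that contains it. This proves (1).

For (2), take $\alpha>\delta$ with $x\in V_\alpha$. For all large
$i<\kappa$ we have $x\in V_{\alpha,i}$ and $\delta<_i\alpha$, and then
$c_{\delta,i}\in\Gamma_{\alpha,i}$.

For (3), fix $\cU$. For each limit $\beta<\lambda$ and each $i<\kappa$,
the sets
\[
\{n:r_{\beta,i}(n)=e_\xi(n)\}\qquad(\xi<\lambda)
\]
are pairwise almost disjoint, so at most one is in $\cU$. Let
$F(\beta,i)$ be its index $\xi$, or $0$ if there is none. Since $E$ is
stationary, there is $\delta\in E$ such that $F(\beta,i)<\delta$ for all
limit $\beta<\delta$ and all $i<\kappa$. In particular
$F(\delta_i,i)\neq\delta$, so $c_{\delta,i}\notin\cU$ for every $i$. By
(2), each infinite subset of $\omega$ has infinite intersection with
some $c_{\delta,i}$. Hence
$\{\omega\setminus c_{\delta,i}:i<\kappa\}\subset\cU$ has no
pseudo-intersection.
\end{proof}

\section{the Laver poset}

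Let $\cD$ be a free ultrafilter on $\omega$. A condition in $\LL(\cD)$
is a tree $T\subset\omega^{<\omega}$ with a node $s$, its stem, that is
comparable with all nodes of $T$ and is such that
$\{k:t^\frown k\in T\}\in\cD$ whenever $s\subset t\in T$. The order is
inclusion. Finitely many conditions with the same stem have a common
extension, so $\LL(\cD)$ is $\sigma$-centered. The generic branch
dominates the ground model functions. Its range is a
pseudo-intersection of $\cD$, and so is not split by any ground model
set.

In this section $\cD\in M$ is a free ultrafilter of $M$. The first lemma
is known (see \cite[Section 3]{DS}); it is a rank argument in the manner
of \cite{BD}.

\begin{lemma}\label{rank}
Let $\cD'\supset\cD$ be an ultrafilter of $N$. If $O\in M$ is dense in
$\LL(\cD)$ and $T\in\LL(\cD')$, then some node of $T$ extending its stem
is the stem of a member of $O$. Consequently $\LL(\cD)<_M\LL(\cD')$.
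\end{lemma}

\begin{proof}
In $M$, give rank $0$ to the stems of members of $O$. Recursively, a
node $t$ has rank at most $\nu$ if $t^\frown k$ has rank less than $\nu$
for $\cD$-many $k$. A node without a rank has $\cD$-many successors
without a rank. It is therefore the stem of a condition with no ranked
nodes from the stem upwards, and such a condition has no extension in
$O$. So all nodes are ranked. Among the nodes of $T$ extending the stem,
take one of least rank. Since $\cD\subset\cD'$, its rank must be $0$.

In either poset, two trees are compatible exactly when the longer stem
lies in both. So antichains of $\LL(\cD)$ remain antichains, and by the
first part the dense sets from $M$ remain predense.
\end{proof}

\begin{lemma}\label{laver}
Let $\Gamma\in N$ be thick over $M$, contain $\omega$, and be closed
under finite intersections. There is an ultrafilter $\cD'\supset\cD$ of
$N$ such that $\Gamma$ is thick over $M[g\cap\LL(\cD)]$ whenever $g$ is
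$\LL(\cD')$-generic over $N$.
\end{lemma}

\begin{proof}
Call a sequence $\langle K_k:k\in\omega\rangle\in M$ of finite subsets
of $\omega$ \emph{null} if their sizes are bounded and
$\{k:m\in K_k\}\notin\cD$ for every $m$. For such a sequence and
$Z\in\cD$, the family $\{K_k:k\in Z\}$ is escaping. Hence each set
\[
\{k\in Z:K_k\subset c\}\qquad
(Z\in\cD,\ \langle K_k\rangle\text{ null},\ c\in\Gamma)
\]
is non-empty. These sets form a filter base, as the termwise union of
two null sequences is null. Let $\cD'$ be an ultrafilter of $N$
containing them. Taking all $K_k$ empty shows that $\cD\subset\cD'$.

Let $\dot\cH\in M$ be an $\LL(\cD)$-name for an escaping family of sets
of size at most $\ell$. In $M$, choose names $\dot H_n$ for members of
$\dot\cH$ disjoint from $n$, and for $t\in\omega^{<\omega}$ put
\[
H_n(t)=\{m:\text{some }R\in\LL(\cD)\text{ with stem }t
\text{ forces }m\in\dot H_n\}.
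\]
The conditions with stem $t$ are centered, so $|H_n(t)|\leq\ell$, and
clearly $H_n(t)\cap n=\emptyset$. If $m\in H_n(t^\frown k)$ for
$\cD$-many $k$, then the union of witnessing trees, one for each such
$k$, shows that $m\in H_n(t)$. So
$\langle H_n(t^\frown k)\setminus H_n(t):k\in\omega\rangle$ is null, and
for every $c\in\Gamma$ we get
\begin{equation}\tag{$*$}
H_n(t)\subset c\quad\Longrightarrow\quad
\{k:H_n(t^\frown k)\subset c\}\in\cD'.
\end{equation}

Now let $c\in\Gamma$ and let $T\in\LL(\cD')$ have stem $s$. As $c$ is
thick over $M$, there is an $n$ with $H_n(s)\subset c$. Using $(*)$,
prune $T$ level by level to a condition $T'$ with stem $s$ such that
$H_n(t)\subset c$ whenever $s\subset t\in T'$. By Lemma \ref{rank}, one
of these nodes $t$ is the stem of some $R\in\LL(\cD)$ that decides
$\dot H_n$. The value decided is a subset of $H_n(t)$. Thus $R\cap T'$
extends $T$ and forces $\dot H_n\subset c$.
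\end{proof}

\section{$\pi p(\cU)\leq\kappa$ with $\mathfrak b=\mathfrak s=\lambda$}

\begin{theorem}\label{first}
Under $\Hyp$, some ccc poset forces $\MA$,
$\mathfrak b=\mathfrak s=\mathfrak c=\lambda$, and
$\pi p(\cU)\leq\kappa$ for every free ultrafilter $\cU$ on $\omega$.
\end{theorem}

\begin{proof}
We build a layered iteration of length $\lambda$ whose stages preserve
thickness. By Lemma \ref{continue}, we need only describe an even
successor stage $\alpha$, and we know that each $\Gamma_{\alpha,i}$ is
thick over $V_{\alpha,i}$.

By recursion on $i\leq\kappa$, choose $P_{\alpha,i}$-names for an
increasing sequence of free ultrafilters $\cD_i$ of $V_{\alpha,i}$.
Start with any $\cD_0$, and at limits take any ultrafilter including the
earlier ones. Obtain $\cD_{i+1}$ from Lemma \ref{laver} with
$M=V_{\alpha,i}$, $N=V_{\alpha,i+1}$ and $\Gamma=\Gamma_{\alpha,i}$.
Let $Q_{\alpha,i}$ be $\LL(\cD_i)$ as computed in $V_{\alpha,i}$.

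Lemma \ref{rank} gives Definition \ref{iteration}(2). Each tree in
$\LL(\cD_\kappa)$ lies in some $V_{\alpha,i}$ with $i<\kappa$, and
$\cD_\kappa\cap V_{\alpha,i}=\cD_i$, so Definition \ref{iteration}(5)
holds. The stage preserves thickness by the choice of the $\cD_{i+1}$.

Dominating reals are added cofinally often, so $\mathfrak b=\lambda$ in
the final model. The other assertions are given by Lemma \ref{final}.
\end{proof}

\section{raising $\mathfrak s$ with the Mathias poset}

For a free ultrafilter $\cD$, let $\MM(\cD)$ consist of the pairs
$(s,Z)$ with $s\subset\omega$ finite and $Z\in\cD$, where
$(s',Z')\leq(s,Z)$ if $s\subset s'\subset s\cup Z$ and $Z'\subset Z$.
This poset is $\sigma$-centered and adds a pseudo-intersection of $\cD$.
Conditions $(s,Z)$ and $(s',Z')$ are compatible exactly when
$s'\setminus s\subset Z$ and $s\setminus s'\subset Z'$, so compatibility
does not depend on $\cD$.

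Blass and Shelah \cite{BlS} showed how to extend $\cD$ so that Mathias
forcing preserves one unbounded real. Their method was used to separate
$\mathfrak b$ from $\mathfrak s$ in \cite{BF} and \cite{DS2}. We adapt
their proof to a very thick family.

\begin{definition}
A \emph{test} for $\cD$ is a set $\cS$ of pairs of finite subsets of
$\omega$ such that, for all $Z\in\cD$ and $n\in\omega$, some
$(t,H)\in\cS$ has $t\subset Z$ and $H\cap n=\emptyset$. A pair $(X,c)$
of subsets of $\omega$ \emph{passes} $\cS$ if some $(t,H)\in\cS$ has
$t\subset X$ and $H\subset c$.
\end{definition}

\begin{lemma}\label{cover}
In $M$, let $\cS_0,\dots,\cS_{m-1}$ be tests for an ultrafilter $\cD$.
In $N$, let $c$ be very thick over $M$ and let
$\omega=X_0\cup\dots\cup X_{m-1}$. Then $(X_l,c)$ passes $\cS_l$ for
some $l<m$.
\end{lemma}

\begin{proof}
Work in $M$ and fix $n$. Every $f\in m^\omega$ is constant on a member
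of $\cD$. So there is a triple $(l,t,H)$ with $(t,H)\in\cS_l$ and
$H\cap n=\emptyset$ such that $f$ has constant value $l$ on $t$. By the
compactness of $m^\omega$, a finite set $W_n$ of such triples suffices
for all $f$. This property of $W_n$ concerns only the restrictions of
$f$ to a finite set, so it holds in $N$ as well. Let $K_n$ be the union
of the sets $H$ occurring in $W_n$.

The family $\{K_n:n\in\omega\}\in M$ is escaping, so $K_n\subset c$ for
some $n$. In $N$, choose $f$ with $k\in X_{f(k)}$ for all $k$. A triple
$(l,t,H)\in W_n$ that works for $f$ has $t\subset X_l$ and $H\subset c$.
\end{proof}

\begin{lemma}\label{mathias}
Consider a layered iteration whose length $\alpha$ is an even successor,
and suppose that each $\Gamma_{\alpha,i}$ is forced to be very thick
over $V_{\alpha,i}$. Then stage $\alpha$ can be chosen so that each
$\Gamma_{\alpha,i}$ is forced to be very thick over $V_{\alpha+1,i}$.
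\end{lemma}

\begin{proof}
Write $M_i$ for $V_{\alpha,i}$. By recursion on $j\leq\kappa$ we choose
$P_{\alpha,j}$-names for free ultrafilters $\cD_j$ of $M_j$ such that,
whenever $i<j$, $\cS\in M_i$ is a test for $\cD_i$, and $X\in\cD_j$,
\begin{enumerate}
\item $(X,\omega)$ passes $\cS$,
\item if $j=i+1$, then $(X,c)$ passes $\cS$ for all
$c\in\Gamma_{\alpha,i}$.
\end{enumerate}
Applied to the tests $\{(\{k\},\emptyset):k\in Z\}$ for $Z\in\cD_i$,
clause (1) implies $\cD_i\subset\cD_j$. Applied to the tests
$\{(t,H)\in\cS:H\cap n=\emptyset\}$, it implies that $\cS$ remains a
test for $\cD_j$.

Let $\cD_0$ be any free ultrafilter. For $j>0$ work in $M_j$, where the
sequence of earlier names can be evaluated. Call $X\subset\omega$
\emph{forbidden} if it violates an instance of (1) or (2). Let
$X_0,\dots,X_{m-1}$ be forbidden, and let $i<j$ be the largest index in
the corresponding instances. The tests $\cS_l$ in these instances are
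all in $M_i$ and are tests for $\cD_i$. Let $c$ be the intersection of
the second coordinates used. Either $c=\omega$, or $j=i+1$ and
$c\in\Gamma_{\alpha,i}$, so $c$ is very thick over $M_i$. No $(X_l,c)$
passes $\cS_l$, so by Lemma \ref{cover} the $X_l$ do not cover $\omega$.
Hence there is an ultrafilter $\cD_j$ with no forbidden member. It is
free because it includes $\cD_0$.

Let $Q_{\alpha,i}=\MM(\cD_i)$. Since
$\cD_\kappa=\bigcup_{i<\kappa}\cD_i$ by Lemma \ref{union}, Definition
\ref{iteration}(5) holds. To check Definition \ref{iteration}(2), let
$i<j$, let $O\in M_i$ be dense in $\MM(\cD_i)$, and let
$(s,X)\in\MM(\cD_j)$. By density,
\[
\{(t,\emptyset):(\exists Y)\ (s\cup t,Y)\in O\}
\]
is a test for $\cD_i$ in $M_i$. By (1) there is $(s\cup t,Y)\in O$ with
$t\subset X$, and this condition is compatible with $(s,X)$. So
$\MM(\cD_i)<_{M_i}\MM(\cD_j)$.

Finally, let $\dot\cH\in M_i$ be an $\MM(\cD_i)$-name for an escaping
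family, let $c\in\Gamma_{\alpha,i}$, and let $(s,X)\in\MM(\cD_{i+1})$.
Then
\[
\{(t,H):(\exists Y\in\cD_i)\ (s\cup t,Y)\Vdash H\in\dot\cH\}
\]
is a test for $\cD_i$ in $M_i$. By (2) it has a member $(t,H)$ with
$t\subset X$ and $H\subset c$. For a witnessing $Y$, the condition
$(s\cup t,X\cap Y)$ extends $(s,X)$ and forces that $c$ includes a
member of $\dot\cH$. Thus $c$ is very thick over $V_{\alpha+1,i}$.
\end{proof}

\section{$\pi p(\cU)\leq\kappa$ with $\mathfrak b=\kappa$ and
$\mathfrak s=\lambda$}

The following is the second result of \cite{DS}. (The last theorem of
the arXiv version is misprinted with $\mathfrak b=\lambda$; the
introduction and the proof there have $\mathfrak b=\kappa$.)

\begin{theorem}\label{second}
Under $\Hyp$, some ccc poset forces $\MA$, $\mathfrak b=\kappa$,
$\mathfrak s=\mathfrak c=\lambda$, and $\pi p(\cU)\leq\kappa$ for every
free ultrafilter $\cU$ on $\omega$.
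\end{theorem}

\begin{proof}
Read Section 2 with ``very thick'' in place of ``thick''. Lemmas
\ref{continue} and \ref{mathias} produce a layered iteration of length
$\lambda$ to which Lemma \ref{final} applies. Since $\MA$ implies
$\mathfrak b\geq\kappa$, it remains to find an unbounded family of size
at most $\kappa$ in the final model.

Fix $\delta\in E$. Each $c_{\delta,i}$ is co-infinite by Cohen
genericity, so we can define
\[
f_i(n)=\min\{k\geq n:k\notin c_{\delta,i}\}\qquad(i<\kappa).
\]
Given $g\in\omega^\omega$, Lemma \ref{final}(2) provides an $i$ such
that $c_{\delta,i}$ is very thick over a model containing $g$. For each
$m$, the family $\{[n,n+g(n)]:n\geq m\}$ is escaping and lies in that
model. Hence $[n,n+g(n)]\subset c_{\delta,i}$, and so $f_i(n)>g(n)$, for
infinitely many $n$. Therefore $\{f_i:i<\kappa\}$ is unbounded.
\end{proof}

\end{document}
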